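\documentclass[10pt,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Steady Solitons, Volume Growth, and Curvature Decay]
{Steady Solitons, Volume Growth, and Curvature Decay along the K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
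We study the long-time behavior of the K\"ahler-Ricci flow on a complete noncompact K\"ahler manifold with positive bisectional curvature whose volume growth is not maximal. We prove two results. 1. Outside a set of times of logarithmic density zero, the flow rescaled at any fixed point subconverges smoothly, without collapsing, to nonflat steady gradient solitons on $\C^n$. No bound on curvature or injectivity radius is assumed. 2. If the average scalar curvature decays like $r^{-\theta}$ with $1\le\theta<2$, or if the volume growth is minimal (and then $\theta=1$), there are no exceptional times, and every Ricci eigenvalue at a fixed point is comparable to $t^{2/\theta-2}$. These are the collapsed counterparts of the convergence to expanding solitons established by Chau-Tam and refined by Y.~Shi.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The function theory and the K\"ahler-Ricci flow of positively curved open K\"ahler manifolds were both developed with Yau's uniformization conjecture \cite{Yau82} in view. The case of maximal volume growth was settled by Chau-Tam \cite{CT06} for bounded curvature and by Liu \cite{Liu19} in general; see also \cite{LT20}. A proof of the full conjecture appeared in a recent preprint.

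\begin{theorem}[Theorem 1.1 in \cite{OAI26}]\label{Yau}
A complete noncompact K\"ahler manifold $(M^n,g)$ with positive bisectional curvature is biholomorphic to $\C^n$.
\end{theorem}

This identifies the complex structure. The corresponding question for the metric is what becomes of $g$ under the K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\partial_t g_{i\bar j}=-R_{i\bar j},\qquad g(0)=g.
\end{equation}
Fix $o\in M$. Let $\lambda_1\le\dots\le\lambda_n$ be the Ricci eigenvalues and $R=\sum\lambda_i$ the scalar curvature. For the initial metric put
$$
V(r)=\Vol B(o,r),\qquad k(r)=\frac1{V(r)}\int_{B(o,r)}R,\qquad \AVR=\lim_{r\to\infty}\frac{V(r)}{\omega_{2n}r^{2n}},
$$
where $\omega_{2n}$ is the volume of the Euclidean unit ball. When $\AVR>0$ the answer is known.

\begin{theorem}[\cite{Ni05,CT06,LT20,Shi25}]\label{expander}
Let $(M^n,g)$ be complete and noncompact, with nonnegative bisectional curvature and $\AVR>0$. Then \eqref{KRF} has a solution on $[0,\infty)$ with curvature $O(1/t)$, and its blow-downs at any point subconverge to expanding gradient K\"ahler-Ricci solitons. The limits $\mu_i=\lim_{t\to\infty}t\lambda_i(x,t)$ do not depend on $x$, and the numbers $1+\mu_i$ are the refined minimal degrees of polynomial growth holomorphic functions.
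\end{theorem}

The identification with degrees was conjectured by Yang \cite{Yang13} and proved by Y.~Shi \cite{Shi25}. If the curvature is positive and $\AVR=0$, the degrees are infinite, and the identities of \cite{Shi25} give no description of the flow. One expects steady solitons to replace the expanding ones. In dimension one, convergence to the cigar goes back to Wu \cite{Wu93}. In higher dimensions, Cao \cite{Cao97} proved that a simply connected eternal solution with bounded nonnegative bisectional curvature and positive Ricci curvature is a steady soliton if $R$ attains its maximum in space-time. Chau-Tam \cite{CT11} obtained steady limits along suitable times, assuming uniformly bounded curvature and a further condition at the base point. The proof of Theorem \ref{Yau} uses selected time intervals on which the Ricci curvature is pinched. As far as we know, neither the existence of smooth rescaled limits nor their form has been established in general. The main obstacle is that the rescaled metrics might collapse.

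We work with the following class of solutions. For a $(1,0)$-vector $X$, write in a unitary frame
$$
Z(X)_{i\bar j}=\partial_tR_{i\bar j}+R_{i\bar k}R_{k\bar j}+\nabla_kR_{i\bar j}X^k+\nabla_{\bar k}R_{i\bar j}\overline{X^k}+R_{i\bar jk\bar l}X^k\overline{X^l},
$$
and put
$$
F(x,t)=\log\frac{\det g(x,0)}{\det g(x,t)}=\int_0^tR(x,s)\,ds.
$$

\begin{definition}\label{Hflow}
A \textbf{Harnack flow} is a smooth solution of \eqref{KRF} on $M\times[0,\infty)$ by complete metrics such that

(1) $Z(X)+\Ric/t\ge0$ for all $X$ and all $t>0$;

(2) for each $t$, the $g$-average of $F(\cdot,t)$ over $B(o,r)$ is $o(r^2)$ as $r\to\infty$.
\end{definition}

Every metric in Theorem \ref{Yau} is the initial value of a Harnack flow. Indeed, \cite[Section 3]{OAI26} constructs a solution on $[0,\infty)$ for which the averages in (2) are $O(r)$, and the later sections of that paper prove its completeness and the matrix Harnack inequality (1). By \cite{Cao92}, any immortal solution with nonnegative bisectional curvature, bounded on finite time intervals, is also a Harnack flow.

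Given $t_k\to\infty$, set
$$
Q_k=R(o,t_k),\qquad g_k(t)=Q_k\,g(t_k+t/Q_k).
$$

\begin{definition}\label{steady}
The flow is \textbf{asymptotically steady} along $t_k$ if every subsequence of $(M,J,g_k(t),o)$ has a further subsequence that converges, in the smooth pointed Cheeger-Gromov-Hamilton sense, to a complete eternal flow $(N,J_\infty,h(t),O)$ with the following properties.

(1) Each $h(t)$ has bounded nonnegative bisectional curvature and is a steady gradient K\"ahler-Ricci soliton: $R_{i\bar j}=u_{i\bar j}$ and $u_{ij}=0$ for a real function $u$.

(2) $\nabla u(O)=0$ and $R(O,t)=1$.

(3) $N$ is biholomorphic to $\C^n$.
\end{definition}

Our first main result makes no assumption at infinity beyond $\AVR=0$.

\begin{theorem}\label{thm:A}
Let $(M^n,g)$ be a complete noncompact K\"ahler manifold with positive bisectional curvature and $\AVR=0$. Let $g(t)$ be a Harnack flow starting from $g$, and let $o\in M$. Then:

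(1) $t\lambda_1(o,t)\to\infty$ as $t\to\infty$.

(2) There is a set $E\subset[1,\infty)$ with
$$
\lim_{T\to\infty}\frac1{\log T}\int_{E\cap[1,T]}\frac{dt}t=0
$$
such that the flow is asymptotically steady along every sequence $t_k\to\infty$ outside $E$. If $V(r)=O(r^\kappa)$ for some $\kappa<2n$, then $\int_Edt/t<\infty$.

(3) Along some sequence, the flow is asymptotically steady and the limits have positive Ricci curvature.
\end{theorem}

Theorems \ref{expander} and \ref{thm:A} together show that the K\"ahler-Ricci flow of every complete noncompact K\"ahler manifold of positive bisectional curvature is modeled on gradient solitons. They are expanding if $\AVR>0$ and steady if $\AVR=0$.

Chen-Zhu \cite{CZ05} proved that positive bisectional curvature implies
\begin{equation}\label{CZ}
V(r)\ge cr^n,\qquad k(r)\le C/r\qquad(r\ge1).
\end{equation}
Our second main result covers each rate of decay from this one up to the quadratic one.

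\begin{theorem}\label{thm:B}
Let $(M^n,g)$ be a complete noncompact K\"ahler manifold with positive bisectional curvature, and let $g(t)$ be a Harnack flow starting from $g$. Let $1\le\theta<2$. Assume that, for $r\ge1$, we have $k(r)\le Cr^{-\theta}$ and at least one of
$$
k(r)\ge cr^{-\theta},\qquad V(r)\le Cr^{n\theta}.
$$
Then there is $C'$ such that
$$
C'^{-1}t^{\frac2\theta-2}\le\lambda_1(o,t)\le\lambda_n(o,t)\le C't^{\frac2\theta-2}\qquad(t\ge1).
$$
The flow is asymptotically steady along \emph{every} sequence $t_k\to\infty$, and all limits have positive Ricci curvature.
\end{theorem}

At minimal volume growth, no hypothesis on the decay is needed and no rescaling is needed.

\begin{corollary}\label{minimal}
Let $(M^n,g)$ be complete and noncompact, with positive bisectional curvature and $V(r)=O(r^n)$. For any Harnack flow starting from $g$ and any $t_k\to\infty$, the manifolds $(M,g(t_k),o)$ subconverge smoothly to a complete steady gradient K\"ahler-Ricci soliton on $\C^n$ with positive Ricci curvature.
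\end{corollary}

The independence of the point in Theorem \ref{expander} also has a counterpart.

\begin{corollary}\label{point}
In Theorem \ref{thm:A}, for all $x\in M$ and all $i$,
$$
\frac{\lambda_i(x,t)-\lambda_i(o,t)}{R(o,t)}\to0\qquad\text{as }t\to\infty,\ t\notin E.
$$
In Theorem \ref{thm:B}, $\lambda_i(x,t)/\lambda_i(o,t)\to1$ as $t\to\infty$.
\end{corollary}

\begin{remark}
(1) We do not remove the set $E$ in general, and we do not prove that the limit is unique.

(2) Besides the existence of Harnack flows, we quote two facts from the preprint \cite{OAI26}: $M$ is simply connected, and $M$ carries the cutoff functions used in Lemma \ref{lower}. Proposition \ref{pinch} is a form of an estimate in \cite{OAI26}, and we include a proof. Contracting loops along the flow is an idea of \cite{CT11} that is also used in \cite{OAI26}.
\end{remark}

The proof of noncollapsing compares two rates. A short geodesic loop at $o$ shrinks at a rate comparable to $\lambda_1$. Since $M$ is simply connected, the loop must eventually disappear, and it can do so only when the curvature scale has come down to its length. But $tR(o,t)$ is monotone and $O(t)$, while $t\lambda_1\to\infty$, so there are few times after which the curvature grows that fast. To identify the limits, we show that on an eternal solution the function $R+|\nabla u|^2$, where $u$ is a suitable Ricci potential, is bounded and plurisubharmonic.

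Section \ref{sec:2} contains the estimates for Harnack flows and the result on eternal solutions. Theorem \ref{thm:A} is proved in Section \ref{sec:3}. Theorem \ref{thm:B} and the corollaries are proved in Section \ref{sec:4}. Section \ref{sec:5} lists some open problems.

\section{Preliminary results}\label{sec:2}

Throughout, $(M,g)$ is complete and noncompact with positive bisectional curvature, and $g(t)$ is a Harnack flow. Lengths are measured by $g_{i\bar j}dz^id\bar z^j$, and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. We write $d_t$, $B_t$ and $L_t$ for distance, balls and length at time $t$, and
$$
F(t)=F(o,t),\qquad q(t)=tR(o,t),\qquad q_1(t)=t\lambda_1(o,t).
$$
Constants $c,C>0$ may depend on the flow and on $o$, but not on $t$, $r$ or $k$.

\subsection{Consequences of the Harnack inequality}
Letting $|X|\to\infty$ in Definition \ref{Hflow} shows that $g(t)$ has nonnegative bisectional curvature. Hence $g(t)$ is nonincreasing and $|\operatorname{Rm}|\le C(n)R$. The following facts are standard; compare \cite{Cao92,CT06}.

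\begin{lemma}\label{basic}
(1) For $0<t_1<t_2$ and each $i$,
\begin{equation}\label{harnack}
t_2\lambda_i(x_2,t_2)\ge t_1\lambda_i(x_1,t_1)\exp\Big(-\frac{d_{t_1}(x_1,x_2)^2}{t_2-t_1}\Big).
\end{equation}
The same holds for $R$. In particular, $q$ and $q_1$ are positive and nondecreasing.

(2) For a nonzero $(1,0)$-covector $\xi$, the function $\log|\xi|^2_{g(t)}$ is convex in $\log t$.

(3) On each compact set $K$ we have $g(t)\le(t/2)^{-c_K}g(2)$ for $t\ge2$, where $c_K>0$.

(4) If $\sigma^2\le t$ and $R(o,t+\sigma^2)\le\Lambda\sigma^{-2}$, then the conjugate radius $\operatorname{conj}(t)$ of $g(t)$ at $o$ is at least $\delta(n,\Lambda)\sigma$.
\end{lemma}

\begin{proof}
(1) Let $\gamma(t)$ be a $g(t_1)$-minimizing geodesic from $x_1$ to $x_2$, parametrized by $[t_1,t_2]$, and let $X$ be the $(1,0)$-part of its velocity. Transport vectors along $\gamma$ by $D_tv=\frac12\Ric(v)$. This transport is unitary. Since $R(v,\bar v,X,\bar X)\le|X|^2\Ric(v,\bar v)$,
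$$
\frac d{dt}\Ric(v,\bar v)=Z(X)(v,\bar v)-R(v,\bar v,X,\bar X)\ge-\Big(\frac1t+|X|^2\Big)\Ric(v,\bar v).
$$
Integrate, using $g(t)\le g(t_1)$, and apply the min-max principle. Positivity follows because $\lambda_1(o,t)>0$ for small $t$.

(2) Let $v$ be the unit vector dual to $\xi$ and $\varphi=\log|\xi|^2_{g(t)}$. Then $\varphi'=\Ric(v,\bar v)$ and
$$
\varphi''=(\partial_t\Ric)(v,\bar v)+2|\Ric(v)|^2-\Ric(v,\bar v)^2\ge Z(0)(v,\bar v)\ge-\varphi'/t.
$$

(3) Apply \eqref{harnack} with $(x_1,t_1)=(o,1)$ to get $\lambda_1\ge c_K/t$ on $K$.

(4) By \eqref{harnack}, $R(\cdot,t)\le2e\Lambda\sigma^{-2}$ on $B_t(o,\sigma)$. Now use Rauch's theorem.
\end{proof}

\subsection{The volume form and the smallest Ricci eigenvalue}
The next two results are local versions of estimates of W.-X.~Shi \cite{Shi97} and Ni-Tam \cite{NT04}; they need no curvature bound. In both, balls, averages and operators refer to $g=g(0)$, whose scalar curvature is $R_0$, and $H_s=e^{s\Delta}$ is its heat semigroup. We use the Li-Yau estimates and the mean value inequality under $\Ric\ge0$; see \cite{Li12}.

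Put $\Psi=\int_0^tF(\cdot,s)\,ds$, so that $0\le\Psi\le tF$. Since $\ddb F=\Ric(g(t))-\Ric(g)$, the K\"ahler forms satisfy $\omega-\ddb\Psi=\omega(t)+t\Ric(g)$. Thus
\begin{equation}\label{pot}
\Delta F\ge-R_0,\qquad \Delta\Psi+tR_0=n-\tr_gg(t)\in[1-e^{-F},\,n].
\end{equation}
The lower bound holds because the eigenvalues of $g(t)$ relative to $g$ lie in $(0,1]$ and have product $e^{-F}$.

\begin{proposition}\label{upper}
If $k(r)\le Cr^{-\theta}$ for $r\ge1$, where $1\le\theta<2$, then $F(t)\le Ct^{2/\theta-1}$ for $t\ge1$.
\end{proposition}

\begin{proof}
Fix $t$, and let $m(r)$ be the average of $F=F(\cdot,t)$ over $B(o,r)$. The bound on $k$ holds for all $r>0$ after enlarging $C$. The Gaussian upper bound therefore gives $H_sR_0(o)\le Cs^{-\theta/2}$ for all $s>0$. For $r\ge1$ let $w=\int_0^{r^2}H_sR_0\,ds\ge0$. The heat kernel lower bound and the Li-Yau Harnack inequality give
$$
w(o)\le Cr^{2-\theta},\qquad\frac1{V(r)}\int_{B(o,r)}w\le CH_{r^2}w(o)\le Cr^{2-\theta},\qquad\sup_{B(o,2r)}H_{r^2}R_0\le Cr^{-\theta}.
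$$
As $\Delta w=H_{r^2}R_0-R_0$, we have $\Delta(F-w)\ge-Cr^{-\theta}$ on $B(o,2r)$. By the mean value inequality,
\begin{equation}\label{mv}
F\le w+C\big(m(2r)+r^{2-\theta}\big)\quad\text{on }B(o,r).
\end{equation}
Integrate the second relation in \eqref{pot} against a cutoff $\chi$ that equals $1$ on $B(o,r)$, is supported in $B(o,2r)$, and has $|\Delta\chi|\le Cr^{-2}$. This shows that $\{F>1\}$ occupies a fraction at most $Ct\big(r^{-\theta}+r^{-2}m(2r)\big)$ of $B(o,r)$. We use \eqref{mv} on this set and $F\le1$ on its complement. With $a(r)=r^{\theta-2}m(r)$, the result is
\begin{equation}\label{iter}
a(r)\le C_1+C_1\,tr^{-\theta}\big(1+a(2r)\big)^2\qquad(r\ge1),
\end{equation}
where $C_1\ge1$ is independent of $t$.

By Definition \ref{Hflow} (2), $a(r)=o(r^\theta)$. So for large $r$, \eqref{iter} gives $a(r)\le C_1+\frac18(1+a(2r))$. Since $8^{-j}a(2^jr)\to0$, iteration gives $a(r)\le2C_1$ for all large $r$. Define $r_t$ by $r_t^\theta=(1+2C_1)^2t$. For $r\ge r_t$, \eqref{iter} shows that $a(2r)\le2C_1$ implies $a(r)\le2C_1$. Hence $a\le2C_1$ on $[r_t,\infty)$. Evaluate \eqref{mv} at $o$ with $r=r_t$.
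\end{proof}

By \eqref{CZ}, the proposition always applies with $\theta=1$. Since $q(t)\log2\le F(2t)$, we get
\begin{equation}\label{Rbdd}
R(o,t)\le C,\qquad\operatorname{conj}(t)\ge c\qquad(t\ge1).
\end{equation}

\begin{lemma}\label{lower}
(1) $F(t)\ge r^2\big(ck(r)-n/t\big)$ for all $r,t>0$.

(2) $V\big(\sqrt{tF(2t)}\big)\ge ct^n$ for $t\ge1$.
\end{lemma}

\begin{proof}
(1) By \eqref{pot}, the nonnegative function $\Psi+ns$ satisfies $(\partial_s-\Delta)(\Psi+ns)\ge tR_0$. Comparison with the minimal heat kernel gives
$$
tF(t)+nr^2\ge\Psi(o)+nr^2\ge t\int_{r^2/2}^{r^2}H_sR_0(o)\,ds\ge ctr^2k(r).
$$

(2) Let $K=\overline{B(o,1)}$. By \eqref{harnack}, $R(x,s)\le2eR(o,2s)$ for $x\in K$ and $s\ge1$. Hence $\Psi\le r^2$ on $K$, where $r^2=CtF(2t)\ge1$. Put $\varphi=\max(-\Psi,-2r^2)$. Then $T=\omega+\ddb\varphi$ is a positive current with continuous potential, and $T\ge t\Ric(g)$ near $K$.

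By \cite[Proposition 2.1]{OAI26}, there is a smooth cutoff $0\le\chi\le1$ that equals $1$ on $B(o,r)$, is supported in $B(o,Cr)$, and satisfies $|\nabla\chi|^2+|\ddb\chi|\le Cr^{-2}$. Let $I_j=\int\chi^{2j+2}T^j\wedge\omega^{n-j}$, with products in the sense of Bedford-Taylor. Move $\ddb$ from one factor $\varphi$ onto $\chi^{2j+2}$. Since $|\varphi|\le2r^2$, this gives $I_j\le CI_{j-1}$. Therefore
$$
t^n\int_K\Ric(g)^n\le I_n\le CI_0\le CV(Cr),
$$
and volume doubling finishes the proof.
\end{proof}

We now show that every direction at $o$ takes a definite share of the loss of volume. The argument is the one Sibony \cite{Sib81} used to bound the Kobayashi metric from below.

\begin{proposition}\label{pinch}
There are $c_0\in(0,1]$ and $C$ such that, for $T\ge2$ and every nonzero $(1,0)$-covector $\xi$ at $o$,
\begin{equation}\label{pinch1}
\log\frac{|\xi|^2_{g(T)}}{|\xi|^2_{g(0)}}\ge c_0F(T)-C.
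\end{equation}
Consequently, for $0<t<T$,
\begin{equation}\label{pinch2}
q_1(T)\log(T/t)\ge c_0F(T)-F(t)-C.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Rbdd} and \eqref{harnack}, the curvature is bounded on $B_{T-1}(o,1)\times[T-1,T]$, uniformly in $T$. W.-X.~Shi's local estimates then bound its derivatives on a $g(T)$-ball of fixed radius about $o$. The construction of \cite[Proposition 1.2]{TY90}, which uses only these local bounds, gives a number $r_0>0$ independent of $T$ and a local biholomorphism
$$
\Phi:B=\{|z|<r_0\}\to M,\qquad\Phi(0)=o,\qquad\tfrac12g_{\mathrm{Euc}}\le\Phi^*g(T)\le2g_{\mathrm{Euc}},
$$
which is an isometry at $0$. We do not need $\Phi$ to be injective.

Normalize $|\xi|_{g(T)}=1$. Extend $\Phi^*\xi$ to a holomorphic $1$-form $\alpha$ with constant coefficients, and put $\psi=\log|\alpha|^2_{\Phi^*g(0)}$. Since $g(0)\ge g(T)$, we have $\psi\le\log2$. Since $g(0)$ has positive bisectional curvature, $\psi$ is plurisubharmonic.

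Fix a small ball $D=B_0(o,r_1)$, with $r_1<r_0/2$ and $r_1$ below the injectivity radius of $g(0)$ at $o$. Fix holomorphic coordinates $\zeta$ near $\overline D$ with $\zeta(o)=0$ and $|\zeta|<1$. As $\Phi^*g(0)\ge\frac12g_{\mathrm{Euc}}$, the radial geodesics of $D$ lift to $B$. So $\Phi$ maps a neighborhood $U\Subset B$ of $0$ biholomorphically onto $D$. On $U$ we have $\ddb\psi\ge c\,\Phi^*\omega$, where $c$ is a lower bound for the bisectional curvature of $g(0)$ on $D$.

Choose a cutoff $0\le\chi\le1$, compactly supported in $D$ and equal to $1$ near $o$. Regard $\chi\log|\zeta|^2$ as a function on $U$ and extend it by zero. For a constant $A\ge1$ independent of $T$ and $\xi$, the function
$$
\Theta=\chi\log|\zeta|^2+A\psi
$$
is plurisubharmonic on $B$, and $\Theta\le A\log2$. For a unit vector $v\in\C^n$, the function $\Theta(\tau v)-\log|\tau|^2$ extends subharmonically over $\tau=0$. The maximum principle on $\{|\tau|<r_0\}$ gives
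$$
\log|d\zeta(d\Phi(v))|^2+A\psi(0)\le C.
$$
Thus $g(0)\le Ce^{-A\psi(0)}g(T)$ at $o$. Taking determinants gives $F(T)\le-nA\psi(0)+C$, which is \eqref{pinch1}.

For \eqref{pinch2}, take $\xi$ dual to a $\lambda_1$-eigenvector of $\Ric(o,T)$. By Lemma \ref{basic} (2), $\log|\xi|^2$ increases by at most $q_1(T)\log(T/t)$ on $[t,T]$. It increases by at most $F(t)$ on $[0,t]$.
\end{proof}

\subsection{Eternal solutions}
The limits in Theorem \ref{thm:B} are not known in advance to attain their maximal curvature. We therefore need the theorem of \cite{Cao97} without that hypothesis.

\begin{proposition}\label{eternal}
Let $(N^m,h(t))$, $t\in\mathbb R$, be a complete K\"ahler-Ricci flow with uniformly bounded nonnegative bisectional curvature and positive Ricci curvature. Then there is a smooth real function $u$ on $N\times\mathbb R$ such that $R_{i\bar j}=u_{i\bar j}$, $u_{ij}=0$, and $R+|\nabla u|^2$ is constant. The field $X=h^{k\bar l}u_{\bar l}\partial_k$ is independent of $t$ and has exactly one zero. Moreover, $N$ is biholomorphic to $\C^m$.
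\end{proposition}

\begin{proof}
Apply \cite{Cao92} from an initial time tending to $-\infty$. This gives $Z\ge0$, and hence \eqref{harnack} without the factors $t_1,t_2$. Shi's estimates bound $|\nabla\Ric|$.

Fix $p\in N$, and put $b=\lambda_1(p,0)>0$. On each compact set, $\lambda_1$ is bounded below by a positive constant for $t\ge1$, so $h(t)$ decays exponentially there. Hence the integral
$$
u(x,t)=\int_0^tR(p,s)\,ds+\int_t^\infty\big(R(p,s)-R(x,s)\big)\,ds
$$
converges locally in $C^1$, and $\partial_tu=R$. We have $\ddb\int_t^TR\,ds=\Ric(T)-\Ric(t)$, and $0\le\Ric(T)\le Ch(T)\to0$ locally uniformly. So $u_{i\bar j}=R_{i\bar j}$, and $u$ is smooth.

Put $P=R+|\nabla u|^2$, where $|\nabla u|^2=h^{i\bar j}u_iu_{\bar j}$, and let $X$ be as in the statement. In a unitary frame, the Bianchi and Ricci identities give
$$
\nabla_i\nabla_{\bar j}|\nabla u|^2=R_{i\bar k}R_{k\bar j}+\nabla_kR_{i\bar j}X^k+\nabla_{\bar k}R_{i\bar j}\overline{X^k}+R_{i\bar jk\bar l}X^k\overline{X^l}+u_{ik}\overline{u_{jk}}.
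$$
Also $\nabla_i\nabla_{\bar j}R=\partial_tR_{i\bar j}$ and $\partial_t|\nabla u|^2=\Ric(X,\bar X)+2\operatorname{Re}X(R)$. Therefore
\begin{equation}\label{Pid}
P_{i\bar j}=Z(X)_{i\bar j}+u_{ik}\overline{u_{jk}},\qquad\partial_tP=\tr Z(X).
\end{equation}
So $P$ is plurisubharmonic and nondecreasing in $t$.

We claim that $P$ is bounded. Fix $x$. For large $t$ we have $d_t(p,x)\le1$, so $\lambda_1(x,s)\ge b/e$ for $s\ge t+1$. It follows that
$$
|du|_{h(t)}(x)\le\int_t^\infty|dR(x,s)|_{h(t)}\,ds\le C\int_t^\infty e^{-b(s-t-1)_+/2e}\,ds\le C,
$$
with $C$ independent of $x$. Thus $P(x,t)\le C$ for large $t$, and for all $t$ by monotonicity.

A bounded plurisubharmonic function on a complete K\"ahler manifold with nonnegative bisectional curvature is constant \cite{NT03}. By \eqref{Pid}, $Z(X)=0$ and $u_{ij}=0$, and $P$ is constant in space-time. The equation $\bar\partial P=0$ reads $\nabla_{\bar l}R+R_{k\bar l}X^k=0$, which says that $\partial_tX=0$.

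It follows that $|X|_{h(t)}(p)\to0$ as $t\to\infty$. For $t\ge0$ we have $\lambda_1\ge b/2$ on an $h(t)$-ball of fixed radius about $p$. The real Hessian of $u$ is a fixed positive multiple of the Ricci tensor. So, for large $t$, $u$ has a minimum inside this ball. As $u$ is strictly convex, this is its only critical point, and $R$ attains its maximum there. Such a soliton is biholomorphic to $\C^m$ by \cite{CT05,Bry08}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:3}

All loops below are nonconstant and based at the base point, where they may have a corner.

\begin{lemma}\label{loop}
Let $\gamma$ be a geodesic loop of $g(t_0)$, with $t_0\ge1$. Then $L_t(\gamma)\ge\operatorname{conj}(t)$ for some $t\ge t_0$.
\end{lemma}

\begin{proof}
Suppose not. For each $t\ge t_0$, the curve $\gamma$ then lifts through $\exp_o^{g(t)}$ to a path in $T_oM$ starting at $0$. Its endpoint $e(t)$ is continuous in $t$, and $\exp_o^{g(t)}e(t)=o$. The set $\{t:e(t)=0\}$ is closed. It is open because the exponential map is injective near $0$, locally uniformly in $t$. It does not contain $t_0$, since at that time the lift is a radial segment. So it is empty.

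On the other hand, $M$ is simply connected. Fix a smooth null-homotopy of $\gamma$. By Lemma \ref{basic} (3) and \eqref{Rbdd}, for large $t$ all loops in this homotopy are shorter than $\operatorname{conj}(t)$. The homotopy lifts, so $e(t)=0$. This is a contradiction.
\end{proof}

We use Lemma \ref{loop} together with Klingenberg's lemma: the injectivity radius at $o$ is the minimum of the conjugate radius and half the length of the shortest geodesic loop.

\begin{lemma}\label{infty}
If $\AVR=0$, then $q_1(t)\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $q$ is bounded. Letting $t_2\to\infty$ in \eqref{harnack} gives $R\le C/t$ on all of $M$, so $\operatorname{conj}(t)\ge c\sqrt t$. Lengths do not increase with $t$. By Lemma \ref{loop}, the injectivity radius of $g(t)$ at $o$ is therefore at least $c\sqrt t/2$ for $t\ge1$. Hence $\Vol_{g(t)}B_t(o,\sqrt t)\ge ct^n$. The distance estimate of \cite[Lemma 8.3]{Per02} gives $d_0\le d_t+C\sqrt t$. Since $g(0)\ge g(t)$, we obtain $V(C\sqrt t)\ge ct^n$, contradicting $\AVR=0$.

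So $q\to\infty$, and $F(T)/\log T\to\infty$. Now apply \eqref{pinch2} with $t=1$.
\end{proof}

The key notion is that of a time after which the curvature grows more slowly than loops shrink.

\begin{definition}\label{regular}
Let $B\ge1$. A sequence $t_k\to\infty$ is \textbf{$B$-regular} if $q_1(t_k)\to\infty$ and there are $B_k\to B$ and $0\le\varepsilon_k\to0$ such that
$$
R(o,t)\le B_k\,y_k(t)\quad\text{for all }t\ge t_k,\qquad\text{where}\quad y_k(t)=Q_k\exp\Big(\varepsilon_k\int_{t_k}^t\lambda_1(o,s)\,ds\Big).
$$
\end{definition}

Since $\lambda_1\le R$, a $B$-regular sequence satisfies
\begin{equation}\label{ode}
-\varepsilon_kB_k\le(1/y_k)'\le0.
\end{equation}

\begin{proposition}\label{inj}
If $t_k$ is $B$-regular, then for large $k$ the injectivity radius of $g_k(0)$ at $o$ is at least $c(n,B)>0$.
\end{proposition}

\begin{proof}
Take $k$ large, and put $\sigma=y_k^{-1/2}$ and $s^+=s+\sigma(s)^2$ for $s\ge t_k$. By \eqref{ode} and the bound $\sigma^2\le t_k/q(t_k)$,
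$$
\tfrac12\le\frac{ds^+}{ds}\le1,\qquad\sigma(s^+)\ge\tfrac12\sigma(s),\qquad s\ge\tfrac34s^+.
$$
In particular $R(o,s^+)\le8B\sigma(s)^{-2}$. By Lemma \ref{basic} (4), $\operatorname{conj}(s)\ge\delta\sigma(s)$ for all $s\ge t_k$, where $\delta=\delta(n,B)\le\frac12$.

Suppose that $\gamma$ is a geodesic loop of $g(t_k)$ with $L_{t_k}(\gamma)<\frac12\delta\sigma(t_k)$. By Lemma \ref{loop}, there is a first time $t$ at which $L_t(\gamma)=\delta\sigma(t)$. On $[t_k,t_k^+]$ we have $\sigma\ge\frac12\sigma(t_k)$, so $t=s^+$ for some $s>t_k$.

For $\tau\in[t_k,s]$ and $x\in\gamma$ we have $d_\tau(o,x)\le\delta\sigma(\tau)$. Hence \eqref{harnack} gives
$$
\lambda_1(x,\tau^+)\ge\tfrac34e^{-1/4}\lambda_1(o,\tau)\ge\tfrac12\lambda_1(o,\tau).
$$
The logarithm of the length of $\gamma$ decreases at rate at least $\frac12\min_\gamma\lambda_1$. Integrating over $[t_k^+,s^+]$ and using $\varepsilon_k\le\frac14$, we find
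$$
L_t(\gamma)\le L_{t_k}(\gamma)\exp\Big(-\frac18\int_{t_k}^s\lambda_1(o,\tau)\,d\tau\Big)\le L_{t_k}(\gamma)\frac{\sigma(s)}{\sigma(t_k)}<\tfrac12\delta\sigma(s)\le\delta\sigma(t).
$$
This contradicts the choice of $t$. So the injectivity radius of $g(t_k)$ at $o$ is at least $\delta\sigma(t_k)/4=\delta Q_k^{-1/2}/4$.
\end{proof}

\begin{proposition}\label{limit}
If $t_k$ is $B$-regular, then $(M,J,g_k(t),o)$ subconverges smoothly to a complete eternal flow $(N,J_\infty,h(t),O)$ with nonnegative bisectional curvature, $R\le B$ and $R(O,0)=1$. Its universal cover is a product $N_1^m\times\C^{n-m}$, where $m\ge1$, the second factor is flat, and $N_1$ is a soliton as in Proposition \ref{eternal}.
\end{proposition}

\begin{proof}
The flow $g_k$ is defined for $t>-q(t_k)$, and $q(t_k)\to\infty$. By \eqref{ode}, $R_{g_k}(o,t)\le B+o(1)$ on bounded intervals of $t\ge0$. Fix $D,T>0$ and $s\ge T$. For $x\in B_{g_k(-T)}(o,D)$ and $|t|\le T$, \eqref{harnack} gives
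$$
R_{g_k}(x,t)\le(1+o(1))e^{D^2/s}R_{g_k}(o,t+s)\le(B+o(1))e^{D^2/s}.
$$
As $s$ is arbitrary, $R_{g_k}\le B+o(1)$ on this region. There the metrics change by a factor at most $e^{2(B+1)T}$. So, for fixed $T$, any given ball $B_{g_k(0)}(o,D')$ lies in $B_{g_k(-T)}(o,D)$ once $D$ and then $k$ are large.

Proposition \ref{inj} and Hamilton's compactness theorem \cite{Ham95} now give the limit. The complex structures are parallel, so they subconverge as well. By \cite[Theorem 2.1]{Cao04}, the universal cover of the limit is the product of a flat $\C^{n-m}$ and a flow with positive Ricci curvature. We have $m\ge1$ because $R(O,0)=1$. Apply Proposition \ref{eternal} to this factor.
\end{proof}

When $B=1$, the base point is a tip of the soliton. We must also rule out quotients of the flat factor, such as a cylinder. This is done on the longer time scale $1/\lambda_1$.

\begin{proposition}\label{one}
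The flow is asymptotically steady along every $1$-regular sequence.
\end{proposition}

\begin{proof}
Subsequences are again $1$-regular. Let $N$ be a limit from Proposition \ref{limit}, and let $p\in N_1$ be the critical point of $u$. Since $R\le1=R(O,0)$ and $R+|\nabla u|^2$ is constant, every lift of $O$ lies in $\{p\}\times\C^{n-m}$. It remains to show that $N$ is simply connected.

A geodesic loop of $h(0)$ at $O$ lifts to a geodesic whose $N_1$-component begins and ends at $p$. As $u$ is strictly convex with minimum at $p$, this component is constant. The lift is therefore a segment in the flat factor, and
\begin{equation}\label{nondeg}
\text{no geodesic loop at $O$ contains a point conjugate to $O$.}
\end{equation}
This holds for every limit along every $1$-regular sequence.

Suppose that $N$ is not simply connected. Then it has a geodesic loop at $O$, of length less than some $L$. By \eqref{nondeg} and the implicit function theorem, for large $k$ in the subsequence, $g(t_k)$ has a geodesic loop $\gamma_k$ of length less than $LQ_k^{-1/2}$. Fix $K>2$, to be chosen below, and define $T_k$ by
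$$
\int_{t_k}^{T_k}\lambda_1(o,s)\,ds=K.
$$
Then $\log(T_k/t_k)\le K/q_1(t_k)\to0$. For $t\in[t_k,T_k]$ we have
$$
Q_k\,t_k/T_k\le R(o,t)\le B_ke^{\varepsilon_kK}Q_k,
$$
so $R(o,t)/Q_k\to1$ uniformly. It follows that \emph{every} choice of times $t_k'\in[t_k,T_k]$ is again a $1$-regular sequence. Apply Propositions \ref{inj} and \ref{limit}, and \eqref{nondeg}, to such choices. Arguing by contradiction, we see that for large $k$ the following hold at all $t\in[t_k,T_k]$.

(a) Every geodesic loop of $g(t)$ has length at least $c_1Q_k^{-1/2}$, where $c_1=c_1(n)>0$.

(b) The endpoints of a geodesic loop of length at most $LQ_k^{-1/2}$ are not conjugate along it.

(c) $B_t(o,LQ_k^{-1/2})\subset B_{t-1/Q_k}(o,2LQ_k^{-1/2})$.

For (c) we used that $\Ric\le h$ in the limits, so that distances there change by a factor at most $\sqrt e<2$ in unit time.

By (a) and (b), $\gamma_k$ continues to a smooth family of $g(t)$-geodesic loops for $t\in[t_k,T_k]$. Indeed, by the first variation formula the length $\ell(t)$ satisfies $\ell'\le-\frac12\ell\min\lambda_1$, with the minimum taken over the loop. So it remains below $LQ_k^{-1/2}$, and the continuation cannot stop. By (c) and \eqref{harnack}, on the loop we have
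$$
\lambda_1(\cdot,t)\ge\tfrac12e^{-4L^2}\lambda_1(o,t-1/Q_k).
$$
Since $\lambda_1(o,\cdot)\le2Q_k$ on $[t_k,T_k]$, its integral over $[t_k,T_k-1/Q_k]$ is at least $K-2$. Hence
$$
Q_k^{1/2}\ell(T_k)\le L\exp\Big(-\tfrac14e^{-4L^2}(K-2)\Big).
$$
For large $K$ this contradicts (a). So $N=N_1\times\C^{n-m}$, which is biholomorphic to $\C^n$.
\end{proof}

Regular sequences are supplied by the following form of Riesz's rising sun lemma.

\begin{lemma}\label{sun}
Let $f:[0,\infty)\to\mathbb R$ be continuous and nondecreasing, with $f(s)-f(0)\le as+C_0$ for some $a,C_0>0$. For $A\ge2a$ let
$$
E_A=\{s\ge0:\ f(s')-f(s)>A(s'-s)\text{ for some }s'>s\}.
$$
Then $|E_A\cap[0,S]|\le(2aS+2C_0)/A$.
\end{lemma}

\begin{proof}
The function $f(s)-As$ tends to $-\infty$. By the rising sun lemma, the components of the relatively open set $E_A$ are bounded intervals, whose endpoints $\alpha<\beta$ satisfy $A(\beta-\alpha)\le f(\beta)-f(\alpha)$. If $\alpha\le S$, then $A(\beta-S)\le a\beta+C_0$, so $\beta\le2S+2C_0/A$. Summing over these components, their total length is at most $\big(f(2S+2C_0/A)-f(0)\big)/A$. This is at most $(2aS+2C_0)/A$.
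\end{proof}

\textbf{Proof of Theorem \ref{thm:A}.}
Part (1) is Lemma \ref{infty}.

For (2), let $f(s)=\log q(e^s)$. By \eqref{Rbdd}, Lemma \ref{sun} applies with $a=1$. Put
$$
A(t)=\max\big(2,\sqrt{q_1(t)}\big),\qquad E=\{t\ge1:\log t\in E_{A(t)}\}.
$$
The set $E$ is relatively open. The sets $E_A$ decrease with $A$, and $A(t)$ increases to infinity. So the upper logarithmic density of $E$ is at most $2/A$ for every $A\ge2$, and hence it is zero. If $t\notin E$ and $t'\ge t$, then
$$
R(o,t')\le R(o,t)\Big(\frac{t'}t\Big)^{A(t)}\le R(o,t)\exp\Big(\frac{A(t)}{q_1(t)}\int_t^{t'}\lambda_1(o,s)\,ds\Big).
$$
Since $A(t)/q_1(t)\to0$, every sequence $t_k\to\infty$ outside $E$ is $1$-regular. Proposition \ref{one} applies.

If $V(r)=O(r^\kappa)$ with $\kappa<2n$, then Lemma \ref{lower} (2) gives $F(t)\ge ct^\alpha$ with $\alpha=2n/\kappa-1>0$. By \eqref{pinch2}, $A(t)\ge t^{\alpha/3}$ for large $t$. By Lemma \ref{sun}, the logarithmic measure of $E\cap[e^j,e^{j+1}]$ is then $O(je^{-\alpha j/3})$, which is summable.

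For (3), we use $G(t)=\int_1^t\lambda_1(o,s)\,ds$ as the time variable. We first claim that
\begin{equation}\label{GF}
\limsup_{t\to\infty}G(t)/F(t)\ge c_0^2/16.
\end{equation}
Let $\beta=4/c_0$. Define $s_j$ by $F(s_j)=\beta^j$, and put $\Delta_j=\log(s_j/s_{j-1})$. By \eqref{pinch2}, $q_1(s_j)\Delta_j\ge\frac12c_0\beta^j$ for large $j$. Since $\sum\Delta_j=\infty$, we have $\Delta_{j+1}\ge\frac12\Delta_j$ for infinitely many $j$. For these $j$,
$$
G(s_{j+1})\ge q_1(s_j)\Delta_{j+1}\ge\tfrac14c_0\beta^j=\tfrac1{16}c_0^2F(s_{j+1}),
$$
which proves \eqref{GF}.

Given $\varepsilon>0$, call $t$ \emph{$\varepsilon$-good} if $\log q(t')-\log q(t)\le\varepsilon(G(t')-G(t))$ for all $t'>t$. We have $\log q(t)\le\log t+C=o(G(t))$. So Lemma \ref{sun} applies to $\log q$, as a function of $G$, with arbitrarily small $a$. Hence the times in $[1,T]$ that are not $\varepsilon$-good have $dG$-measure $o(G(T))$.

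If $\lambda_1(o,t)<c_0^2R(o,t)/32$ held at all large $\varepsilon$-good times, we would get $G(T)\le o(G(T))+c_0^2F(T)/32$, contrary to \eqref{GF}. We can therefore choose $\frac1k$-good times $t_k\to\infty$ with $\lambda_1(o,t_k)\ge c_0^2Q_k/32$. This sequence is $1$-regular. Its limits have positive Ricci curvature at $O$, so they have no flat factor. Proposition \ref{one} completes the proof.
\qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:4}

\textbf{Proof of Theorem \ref{thm:B}.}
Put $\alpha=2/\theta-1\in(0,1]$. Proposition \ref{upper} gives $F(t)\le Ct^\alpha$. We also have $F(t)\ge ct^\alpha$ for large $t$. If $k(r)\ge cr^{-\theta}$, this follows from Lemma \ref{lower} (1), with $r^\theta$ a small fixed multiple of $t$. If $V(r)\le Cr^{n\theta}$, it follows from Lemma \ref{lower} (2).

Now $q(t)\log2\le F(2t)\le Ct^\alpha$. For a small fixed $\eta>0$ and large $t$, \eqref{pinch2} gives
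$$
q_1(t)\log(1/\eta)\ge c_0F(t)-F(\eta t)-C\ge ct^\alpha.
$$
Therefore
\begin{equation}\label{twosided}
ct^{\alpha-1}\le\lambda_1(o,t)\le R(o,t)\le Ct^{\alpha-1}\qquad(t\ge1),
\end{equation}
which is the first assertion.

Since $0<\alpha\le1$, \eqref{twosided} shows that $q_1\to\infty$ and that $R(o,t')\le BR(o,t)$ for all $t'\ge t\ge1$, with a fixed $B$. So every sequence $t_k\to\infty$ is $B$-regular, with $\varepsilon_k=0$. Let $(N,h(t),O)$ be a limit given by Proposition \ref{limit}. For fixed $t\in\mathbb R$ we have $(t_k+t/Q_k)/t_k\to1$. Hence \eqref{twosided} gives
$$
\lambda_1(O,t)\ge c>0\qquad\text{for all }t\in\mathbb R.
$$
Thus there is no flat factor, and Proposition \ref{eternal} applies to $N$ itself. It shows that $N$ is a steady gradient soliton biholomorphic to $\C^n$.

Finally, the soliton field $X$ is independent of $t$, and $|X|_{h(t)}$ is bounded. For $t\le0$ we have $|X|^2_{h(t)}(O)\ge e^{c|t|}|X|^2_{h(0)}(O)$. So $X(O)=0$, and $R(O,t)=R(O,0)=1$.
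\qed

\textbf{Proof of Corollary \ref{minimal}.}
By \eqref{CZ}, Theorem \ref{thm:B} applies with $\theta=1$. The factors $Q_k$ then lie between positive constants, so they converge along a subsequence and may be dropped.
\qed

\textbf{Proof of Corollary \ref{point}.}
By Lemma \ref{basic} (3) and \eqref{Rbdd}, the $g_k(0)$-distance from $o$ to $x$ tends to zero. So along any smoothly convergent subsequence, $\lambda_i(x,t_k)/Q_k$ and $\lambda_i(o,t_k)/Q_k$ both converge to $\lambda_i(O,0)$. This gives the first statement. In Theorem \ref{thm:B}, such subsequences exist for every $t_k\to\infty$, and $\lambda_i(O,0)>0$. This gives the second.
\qed

\section{Further discussion}\label{sec:5}

1. Proposition \ref{limit} produces a noncollapsed soliton limit along every regular sequence. What we cannot exclude, in the setting of Theorem \ref{thm:A}, is a rare sudden increase of $R(o,t)$. We expect that it does not occur.

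\begin{conjecture}
In Theorem \ref{thm:A}, the set $E$ may be taken to be empty.
\end{conjecture}

2. There are many possible limits. Besides the rotationally symmetric solitons of Cao \cite{Cao96}, there are the families of Chan-Conlon-Lai \cite{CCL24}. A classification in complex dimension two has recently appeared in \cite{Surf26}. It is natural to ask whether the limit in Corollary \ref{minimal} is independent of the sequence. A first step would be to prove that each $\lambda_i(o,t)$ converges.

3. If these limits exist, they are the Lyapunov exponents of the flow at minimal volume growth. One would like to express them through the exponential growth of holomorphic functions on $(M,g)$, in analogy with the formula for $\mu_i$ in \cite{Shi25}.

\end{document}
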